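\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short Eulerian proof of well-posedness]{Inhomogeneous 2D Navier--Stokes equations: A short Eulerian proof of well-posedness for Leray--Hopf solutions}
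\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \v{S}kondri\'c's theorem on the two-dimensional inhomogeneous Navier--Stokes equations without vacuum: Leray--Hopf solutions exist, become strong immediately, are continuous in time, satisfy the energy equality, and depend Lipschitz continuously on the initial velocity in $L^2$, uniformly in time. The difference of two densities is controlled by one weighted $L^4$ energy estimate for an explicit vector potential, with no flow map and no backward transport problem. The time-weighted bounds on the velocity come from a single linear estimate, used twice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notion of solution and main result}

An incompressible fluid in the plane with density $\rho\ge0$, velocity $u$, pressure $P$ and viscosity $\nu>0$ obeys the system
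\begin{equation}\label{eq:ins}
\begin{cases}
\pt\rho+\dive(\rho u)=0,\\
\pt(\rho u)+\dive(\rho u\otimes u)-\nu\Delta u+\nabla P=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
We study it for data of finite energy and without vacuum,
\begin{equation}\label{eq:data}
0<c_0\le\rho_0\le C_0<\infty\quad\text{a.e.},\qquad u_0\in L^2_\sigma(\R^2),
\end{equation}
where the subscript $\sigma$ indicates divergence-free fields. Integrals without a domain are taken over $\R^2$. We write $\norm{\cdot}_p$ for the norm of $L^p(\R^2)$, and $\norm{(f,g)}_2^2=\norm f_2^2+\norm g_2^2$. The material derivative is $D_t=\pt+u\cdot\nabla$, and $\dot f=D_tf$.

\begin{definition}[Weak and Leray--Hopf solutions]\label{def:weak}
A pair $(\rho,u)$ is a \emph{weak solution} of \eqref{eq:ins} if the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item We have $0\le\rho\in L^\infty((0,\infty)\times\R^2)$, $\sqrt\rho\,u\in L^\infty(0,\infty;L^2)$, $u\in L^2_\loc([0,\infty)\times\R^2)$, $\nabla u\in L^2((0,\infty)\times\R^2)$ and $\dive u=0$.
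\item For every scalar $\phi$ and every divergence-free field $\varphi$ in $C_c^\infty([0,\infty)\times\R^2)$,
\begin{align*}
\int_0^\infty\!\!\int\rho\,(\pt\phi+u\cdot\nabla\phi)\dd x\dd t&=-\int\rho_0\,\phi(0)\dd x,\\
\int_0^\infty\!\!\int\big(\rho u\cdot(\pt\varphi+u\cdot\nabla\varphi)-\nu\nabla u:\nabla\varphi\big)\dd x\dd t&=-\int\rho_0u_0\cdot\varphi(0)\dd x.
\end{align*}
\end{enumerate}
It is a \emph{Leray--Hopf solution} if, in addition, for almost every $t>0$,
\begin{equation}\label{eq:energy}
\frac12\int\rho(t)|u(t)|^2\dd x+\nu\int_0^t\norm{\nabla u}_2^2\dd s\le\frac12\int\rho_0|u_0|^2\dd x.
\end{equation}
\end{definition}

Solutions that agree almost everywhere are identified. Statements about every time refer to the representative that is continuous in time.

\begin{definition}[Immediately strong solutions]\label{def:strong}
A Leray--Hopf solution, with pressure $P$, is \emph{immediately strong} if the following four quantities are finite:\footnote{In the corresponding definition in \cite{S}, the square on $|\nabla\dot u|$ in $A_2$ is missing by a misprint.}
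\begin{align*}
A_0&=\esssup_{t>0}\norm{\sqrt\rho\,u}_2^2+\int_0^\infty\norm{\nabla u}_2^2\dd t,\\
A_1&=\esssup_{t>0}t\norm{\nabla u}_2^2+\int_0^\infty t\norm{(\sqrt\rho\,\pt u,\sqrt\rho\,\dot u,\nabla^2u,\nabla P)}_2^2\dd t,\\
A_2&=\esssup_{t>0}t^2\norm{(\sqrt\rho\,\pt u,\sqrt\rho\,\dot u,\nabla^2u,\nabla P)}_2^2+\int_0^\infty t^2\norm{(\nabla\pt u,\nabla\dot u)}_2^2\dd t,\\
A_3&=\esssup_{t>0}t^3\norm{\nabla\dot u}_2^2+\int_0^\infty t^3\norm{(\sqrt\rho\,\ddot u,\nabla^2\dot u,\nabla\dot P)}_2^2\dd t.
\end{align*}
\end{definition}

Our purpose is to give a new proof of the main theorem of \cite{S}.

\begin{theorem}[\v{S}kondri\'c]\label{thm:main}
For all data satisfying \eqref{eq:data}, system \eqref{eq:ins} has a Leray--Hopf solution $(\rho,u)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is immediately strong.
\item We have $\rho\in C_{w^*}([0,\infty);L^\infty)$ and $u,\sqrt\rho\,u,\rho u\in C([0,\infty);L^2)$.
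\item Equality holds in \eqref{eq:energy} for every $t>0$.
\item There is a constant $C=C(\nu,c_0,C_0,\norm{u_0}_2)$ such that every Leray--Hopf solution $(\varrho,v)$ with data $(\rho_0,v_0)$, $v_0\in L^2_\sigma$, satisfies
\[
\sup_{t>0}\norm{(u-v)(t)}_2^2+\nu\int_0^\infty\norm{\nabla(u-v)}_2^2\dd t\le C\norm{u_0-v_0}_2^2.
\]
\end{enumerate}
If $v_0=u_0$, then $(\varrho,v)=(\rho,u)$. Thus Leray--Hopf solutions are unique.
\end{theorem}

Apart from textbook analysis, the proof uses only the DiPerna--Lions commutator lemma and the global existence of smooth solutions for smooth data. In particular, the bounds in (i) are proved here.

\subsection{Literature overview}

Weak solutions of \eqref{eq:ins} were constructed by Kazhikhov \cite{K}, Simon \cite{Si} and Lions \cite{L}. For regular data, global well-posedness in two dimensions is due to Ladyzhenskaya and Solonnikov \cite{LS} in bounded domains; see Danchin \cite{D04} for the plane. Paicu, Zhang and Zhang \cite{PZZ} used time-weighted estimates to treat bounded densities and $u_0\in H^s$ with $s>0$. Danchin \cite{D25} obtained the bounds of Definition~\ref{def:strong} for $u_0\in L^2$, and \cite{S} takes them from there. The class of immediately strong solutions is studied in \cite{CDSV}.

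Eulerian proofs of uniqueness measure the difference of two densities in a negative Sobolev norm, an idea used by Hoff \cite{H} for compressible flows. When $\nabla u\in L^1_tL^\infty_x$, this was carried out in $\dot H^{-1}$ by Danchin and Wang \cite{DW}. It was carried out in $\dot W^{-1,4}$, together with a relative energy inequality, by Crin-Barat, \v{S}kondri\'c and Violini \cite{CSV}.

For $L^2$ data that Lipschitz bound is not available. Hao, Shao, Wei and Zhang \cite{HSWZ} discovered that it can be replaced by
\begin{equation}\label{eq:lip}
\int_0^\infty t\norm{\nabla u}_\infty^2\dd t<\infty.
\end{equation}
Their argument rests on two lemmas. The first bounds the growth of gradients in a backward transport problem by $\exp(C|\ln(t/s)|^{1/2})$. The second shows that an averaging operator with this kernel is bounded on $L^4$. To reach Theorem~\ref{thm:main}, the paper \cite{S} constructs the two-parameter flow of $u$, represents the mollified density difference along it, and applies versions of both lemmas to approximate solutions with $H^1$ data. Versions of the same lemmas underlie the recent extensions to density patches \cite{V} and to bounded domains \cite{W}.

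We keep the relative energy of \cite{CSV,S}, and we keep the condition \eqref{eq:lip} and the exponent $4$ of \cite{HSWZ}. Our density estimate, Proposition~\ref{prop:density}, is in substance the one in \cite{HSWZ}. What is new, as far as we know, is its proof by a differential inequality, which needs neither of the two lemmas and no flow. The derivation of the bounds in (i) is shortened as well. Two related devices occur in Lagrangian form: Violini \cite{V} uses Young's inequality to bound the distortion of the flow by a power of $t/s$, and Pescatore and Violini \cite{PV} put a negative power of time on the distance between two compressible flows.

\subsection{Outline of the paper}

Section~\ref{sec:strategy} explains the two ideas and lists the classical tools. Section~\ref{sec:transport} treats the density and Section~\ref{sec:velocity} the velocity. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

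\section{Strategy of proof}\label{sec:strategy}

Replacing $(\rho,P)$ by $(\rho/\nu,P/\nu)$, we assume from now on that $\nu=1$. Let $\QQ=\nabla\Delta^{-1}\dive$ and $\PP=\mathrm{Id}-\QQ$ be the Helmholtz projectors.

\subsection{$W^{-1,4}$-stability without flows}

Given two solutions $(\rho,u)$ and $(\varrho,v)$ with the same initial density, put
\begin{equation}\label{eq:defE}
\delta\rho=\varrho-\rho,\qquad w=v-u,\qquad E(t)=-\int_0^t\QQ(\varrho v-\rho u)\dd s.
\end{equation}
The two mass equations give $\delta\rho=\dive E$. The only term in the relative energy balance that is absent for constant density is
\[
\int\delta\rho\,\dot u\cdot w\dd x=-\int\frac Et\cdot\nabla(t\dot u\cdot w)\dd x.
\]
In space and time, $t\nabla\dot u$ and $\nabla w$ belong to $L^2$, while $t\dot u$ and $w$ belong to $L^4$. So we need to bound $E/t$ in $L^4$.

Up to terms of order zero, $E$ is transported by $u$. This leads to
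\[
\ddt\norm E_4\le C\norm{\nabla u}_\infty\norm E_4+C\norm w_4.
\]
By Young's inequality, $C\norm{\nabla u}_\infty$ is at most a small multiple of $1/t$ plus a function that is integrable by \eqref{eq:lip}. Differentiating $t^{-3}\norm E_4^4$ produces a damping term with coefficient $3/t$. One third of it absorbs the multiple of $1/t$, one third handles the source $w$, and the last third is exactly $\norm{E/t}_4^4$.

\subsection{Weighted bounds from one linear estimate}

The quantities $A_1,A_2,A_3$ are usually estimated one after the other. We omit the middle step. The standard $\dot H^1$ estimate for the linearized momentum equation, applied to $u$, gives $A_1$. Applied to $\PP\dot u$, it bounds $A_3$ in terms of $A_1$ and $A_2$. Interpolation bounds the relevant part of $A_2$ by $C(1+A_3^{1/2})$, and the argument closes because the resulting inequality for $A_3$ is sublinear. The use of Helmholtz projectors to handle the divergence of material derivatives is a known device; compare \cite{DW}.

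\subsection{Classical tools}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $c_0$, $C_0$ and an upper bound for $\norm{u_0}_2$. Repeated indices are summed, and $\eta_\eps$ is a standard mollifier in $x$.

\begin{enumerate}[label=(T\arabic*)]
\item \emph{Gagliardo--Nirenberg inequalities.} On $\R^2$,
\[
\norm f_4^2\le C\norm f_2\norm{\nabla f}_2,\qquad
\norm f_\infty^2\le C\norm f_2\norm{\nabla^2f}_2,\qquad
\norm f_\infty^2\le C\norm f_4\norm{\nabla f}_4.
\]
\item \emph{Calder\'on--Zygmund estimates.} The operators $\PP$, $\QQ$ and $\nabla^2\Delta^{-1}$ are bounded on $L^p$ for $1<p<\infty$. A curl-free field in $L^4$ with bounded divergence belongs to $W^{1,4}_\loc$.
\item \emph{Commutator lemma} \cite[Lemma II.1]{DL}. If $\varrho$ is bounded and $v\in L^1(0,T;H^1_\loc)$ is divergence free, then $v\cdot\nabla(\eta_\eps*\varrho)-\eta_\eps*\dive(\varrho v)\to0$ in $L^1(0,T;L^1_\loc)$ as $\eps\to0$.
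\item \emph{Smooth solutions} \cite{D04}. If \eqref{eq:data} holds and $\rho_0-c_0$, $u_0$ belong to $H^\infty=\bigcap_kH^k$, then \eqref{eq:ins} has a global solution with $\rho-c_0,\,u,\,\nabla P\in C^\infty([0,\infty);H^\infty)$. (The regularity in time follows from the regularity in space and the equations.) It satisfies $c_0\le\rho\le C_0$ and the energy equality.
\end{enumerate}

\section{Some transport theory}\label{sec:transport}

\subsection{The density of a weak solution}

The following fact is known; see \cite{DL,CSV}. We include a proof because Definition~\ref{def:weak} does not assume that the velocity is square integrable.

\begin{lemma}\label{lem:density}
Let $(\varrho,v)$ be a weak solution with data $(\rho_0,v_0)$ as in \eqref{eq:data}. Then $\varrho\in C([0,\infty);L^2_\loc)$, $\varrho(0)=\rho_0$ and $c_0\le\varrho\le C_0$. Consequently, $v\in L^\infty(0,\infty;L^2)\cap L^4((0,\infty)\times\R^2)$.
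\end{lemma}

\begin{proof}
The function $\varrho_\eps=\eta_\eps*\varrho$ is Lipschitz in $(t,x)$ and has initial value $\eta_\eps*\rho_0$. By (T3), it solves $\pt\varrho_\eps+v\cdot\nabla\varrho_\eps=r_\eps$ with $r_\eps\to0$ in $L^1_\loc([0,\infty)\times\R^2)$. For $\beta\in C^1(\R)$ and $0\le\chi\in C_c^\infty(\R^2)$, the chain rule gives
\[
\int\beta(\varrho_\eps(t))\chi\dd x=\int\beta(\varrho_\eps(0))\chi\dd x+\int_0^t\!\!\int\big(\beta(\varrho_\eps)\,v\cdot\nabla\chi+\beta'(\varrho_\eps)\,r_\eps\chi\big)\dd x\dd s.
\]
The same identity for $\varrho_\eps-\varrho_{\eps'}$, with $\beta(y)=y^2$, shows that $\varrho_\eps$ is Cauchy in $C([0,T];L^2_\loc)$ for every $T$. This proves the first two assertions.

Now take $\beta(y)=\operatorname{dist}(y,[c_0,C_0])^2$ and let $\eps\to0$. Since $\varrho$ is bounded, $|\beta(\varrho)-\beta(0)|\le M\sqrt\varrho$ for some $M$. Using $\beta(\rho_0)=0$ and $\dive v=0$, we get
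\[
\int\beta(\varrho(t))\chi\dd x=\int_0^t\!\!\int\big(\beta(\varrho)-\beta(0)\big)v\cdot\nabla\chi\dd x\dd s\le Mt\,\norm{\sqrt\varrho\,v}_{L^\infty_tL^2_x}\norm{\nabla\chi}_2.
\]
Choose $\chi_k(x)=\theta(k^{-1}\ln|x|)$, where $\theta\ge0$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\chi_k\to1$ pointwise and $\norm{\nabla\chi_k}_2^2=C/k$. Fatou's lemma gives $\beta(\varrho(t))=0$, that is, $c_0\le\varrho(t)\le C_0$. The last assertion follows from Definition~\ref{def:weak}(a) and (T1).
\end{proof}

\subsection{$W^{-1,4}$-estimates}

The next lemma shows that the transport term costs no derivative of $E$.

\begin{lemma}\label{lem:cancel}
Let $u\in L^4\cap W^{1,\infty}$ be divergence free, and let $E\in L^4$ be curl free with $\dive E\in L^\infty$. Then, with an absolute constant $C$,
\[
\Big|\int|E|^2E\cdot\QQ(u\dive E)\dd x\Big|\le C\norm{\nabla u}_\infty\norm E_4^4.
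\]
\end{lemma}

\begin{proof}
By (T2), $E\in W^{1,4}_\loc$. Since $E$ is curl free and $u$ is divergence free,
\[
\nabla(u\cdot E)=u\cdot\nabla E+E_j\nabla u_j,\qquad
\dive(u\cdot\nabla E)=\partial_i\partial_j(u_jE_i)=\dive(u\dive E+E\cdot\nabla u).
\]
Put $h=E_j\nabla u_j+E\cdot\nabla u$. The two identities show that $\nabla(u\cdot E)$ and $\QQ(u\dive E+h)$ have the same divergence. Both fields are curl free, so their difference is harmonic. It lies in $W^{-1,4}(\R^2)$, so its mollifications are harmonic functions in $L^4$, and it vanishes. Hence
\[
\QQ(u\dive E)=u\cdot\nabla E+\big(E_j\nabla u_j-\QQ h\big).
\]
By (T2), the term in parentheses has $L^4$ norm at most $C\norm{\nabla u}_\infty\norm E_4$. In particular $u\cdot\nabla E\in L^4$. Therefore $4|E|^2E\cdot(u\cdot\nabla E)=\dive(|E|^4u)$ is integrable. Being the divergence of an integrable field, it has integral zero.
\end{proof}

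\begin{proposition}\label{prop:density}
Let $(\rho,u)$ and $(\varrho,v)$ be weak solutions with data as in \eqref{eq:data} and with the same initial density. Assume that $L=\int_0^\infty t\norm{\nabla u}_\infty^2\dd t$ is finite. Then the field $E$ in \eqref{eq:defE} satisfies $\dive E=\delta\rho$ and
\begin{equation}\label{eq:hardy}
\int_0^T\norm{E/t}_4^4\dd t\le K^4e^{K^2L}\int_0^T\norm w_4^4\dd t\qquad\text{for all }T\in(0,\infty],
\end{equation}
where $K$ depends only on $C_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:density}, $\varrho v-\rho u=\delta\rho\,u+\varrho w$ belongs to $L^4((0,\infty)\times\R^2)$. So $E$ is curl free and belongs to $W^{1,4}_\loc([0,\infty);L^4)$. Integrating the mass equations in time gives $\dive E=\delta\rho$, and thus
\[
\pt E=-\QQ(u\dive E)-\QQ(\varrho w).
\]
For almost every $t$, the field $u(t)$ is Lipschitz and in $L^4$, hence bounded. We test the equation with $4|E|^2E$ and apply Lemma~\ref{lem:cancel} and (T2):
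\[
\ddt\norm E_4^4\le K\norm{\nabla u}_\infty\norm E_4^4+K\norm E_4^3\norm w_4.
\]
Set $\Phi(t)=t^{-3}\norm{E(t)}_4^4$. Young's inequality, used once on each term, yields
\[
\Phi'+\frac{3\Phi}t\le K\norm{\nabla u}_\infty\Phi+K\Big(\frac\Phi t\Big)^{3/4}\norm w_4
\le\frac{2\Phi}t+K^2t\norm{\nabla u}_\infty^2\Phi+K^4\norm w_4^4.
\]
Since $\Phi/t=\norm{E/t}_4^4$, this reads
\[
\Phi'+\norm{E/t}_4^4\le K^2t\norm{\nabla u}_\infty^2\Phi+K^4\norm w_4^4.
\]
By H\"older's inequality, $\Phi(s)\le\int_0^s\norm{\pt E}_4^4\dd t\to0$ as $s\to0$. Gr\"onwall's inequality on $(s,T)$ gives \eqref{eq:hardy} in the limit $s\to0$.
\end{proof}

\section{Estimates on the velocity}\label{sec:velocity}

In this section, $(\rho,u,P)$ is a smooth solution given by (T4). The energy equality and (T1) give
\begin{equation}\label{eq:level0}
\sup_{t>0}\norm u_2^2+\int_0^\infty\big(\norm{\nabla u}_2^2+\norm u_4^4\big)\dd t\lesssim1.
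\end{equation}

\subsection{A linear estimate}

\begin{lemma}\label{lem:linear}
Let $z,\nabla\pi,f\in C^1([0,\infty);H^\infty)$ satisfy $\rho D_tz-\Delta z+\nabla\pi=f$ and $\dive z=0$. Then, for $k\in\{1,3\}$ and $T>0$,
\[
\sup_{t\le T}t^k\norm{\nabla z}_2^2+\int_0^Tt^k\norm{(\pt z,D_tz,\nabla^2z,\nabla\pi)}_2^2\dd t\lesssim\int_0^T\big(t^{k-1}\norm{\nabla z}_2^2+t^k\norm f_2^2\big)\dd t.
\]
\end{lemma}

\begin{proof}
Write the equation as $\rho\pt z+(\nabla\pi-\Delta z)=f-\rho u\cdot\nabla z$, divide by $\sqrt\rho$, and take the square of the $L^2$ norm. The cross term equals $\ddt\norm{\nabla z}_2^2$, and $\norm{\nabla\pi-\Delta z}_2^2=\norm{(\nabla^2z,\nabla\pi)}_2^2$. Since $D_tz=\pt z+u\cdot\nabla z$, we obtain
\[
\ddt\norm{\nabla z}_2^2+2c\norm{(\pt z,D_tz,\nabla^2z,\nabla\pi)}_2^2\le C\norm f_2^2+C\norm{u\cdot\nabla z}_2^2,
\]
with $c,C>0$ depending only on $c_0,C_0$. By (T1) and Young's inequality, the last term is at most $c\norm{\nabla^2z}_2^2+C'\norm u_4^4\norm{\nabla z}_2^2$. Multiply by $t^k$ and apply Gr\"onwall's inequality, using \eqref{eq:level0}.
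\end{proof}

\subsection{The time-weighted bounds}

\begin{proposition}\label{prop:apriori}
We have $A_0+A_1+A_2+A_3\lesssim1$ and
\begin{equation}\label{eq:extra}
\sup_{t>0}t\norm u_\infty^2+\int_0^\infty\big(t\norm{\nabla u}_\infty^2+t^4\norm{\dot u}_4^4\big)\dd t\lesssim1.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The first level.} The bound on $A_0$ is \eqref{eq:level0}. Lemma~\ref{lem:linear} with $z=u$, $f=0$ and $k=1$ gives $A_1\lesssim1$. From $\Delta u-\nabla P=\rho\dot u$, (T2) and (T1) we also get, for $p=2,4$,
\begin{equation}\label{eq:stokes}
\norm{\nabla^2u}_p+\norm{\nabla P}_p\lesssim\norm{\dot u}_p,\qquad
\norm{\nabla u}_4^2\lesssim\norm{\nabla u}_2\norm{\dot u}_2,\qquad
\norm u_\infty^2\lesssim\norm{\dot u}_2.
\end{equation}

\emph{Step 2: Interpolation.} Fix $T>0$ and consider the finite quantity
\[
X=\sup_{t\le T}t^3\norm{\nabla\dot u}_2^2+\int_0^Tt^3\norm{(\ddot u,\nabla^2\dot u,\nabla\dot P)}_2^2\dd t.
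\]
We have $\ddt\norm{\dot u}_2^2=2\int\dot u\cdot\ddot u\dd x$ and $\norm{\nabla\dot u}_2^2\le\norm{\dot u}_2\norm{\nabla^2\dot u}_2$. Since $\int_0^\infty t\norm{\dot u}_2^2\dd t\lesssim1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:level2}
\sup_{t\le T}t^2\norm{\dot u}_2^2+\int_0^Tt^2\norm{\nabla\dot u}_2^2\dd t\lesssim1+X^{1/2}.
\end{equation}
All error terms in the next step are bounded by
\[
R=\norm{\nabla u}_4\norm{\dot u}_4+\norm u_\infty\norm{\nabla u}_4^2.
\]
By \eqref{eq:stokes} and (T1), $R^2\lesssim\norm{\nabla u}_2\norm{\dot u}_2^2\norm{\nabla\dot u}_2+\norm{\nabla u}_2^2\norm{\dot u}_2^3$. Using $t\norm{\nabla u}_2^2\lesssim1$ and \eqref{eq:level2}, we find
\begin{equation}\label{eq:R}
\int_0^Tt^3R^2\dd t\lesssim\int_0^Tt\norm{\dot u}_2^2\,\big(t^{3/2}\norm{\nabla\dot u}_2+t\norm{\dot u}_2\big)\dd t\lesssim1+X^{1/2}.
\end{equation}

\emph{Step 3: The third level.} Apply $D_t$ to $\rho\dot u-\Delta u+\nabla P=0$. As $D_t\rho=0$, the result is
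\[
\rho\ddot u-\Delta\dot u+\nabla\dot P=F,\qquad
F=\partial_jP\,\nabla u_j-(\Delta u\cdot\nabla)u-2(\partial_ju\cdot\nabla)\partial_ju,
\]
and $\norm F_2\lesssim R$ by \eqref{eq:stokes}. Split $\dot u=z+q$ with $z=\PP\dot u$ and $q=\QQ(u\cdot\nabla u)$. The field $q$ is a gradient with $\dive q=\partial_iu_j\partial_ju_i$, so
\[
\norm{\nabla q}_2\lesssim\norm{\nabla u}_4^2,\qquad
\norm{\nabla^2q}_2\lesssim\norm{\nabla u}_4\norm{\nabla^2u}_4\lesssim R.
\]
The fields $u\cdot\nabla\pt u$ and $\pt u\cdot\nabla u$ have the same divergence, so $\pt q=2\QQ(\pt u\cdot\nabla u)$. Together with $\norm{\pt u}_4\le\norm{\dot u}_4+\norm u_\infty\norm{\nabla u}_4$, this gives
\[
\norm{D_tq}_2\lesssim\norm{\pt u}_4\norm{\nabla u}_4+\norm u_\infty\norm{\nabla q}_2\lesssim R.
\]
Hence $z$ solves
\[
\rho D_tz-\Delta z+\nabla\dot P=f,\qquad f=F-\rho D_tq+\Delta q,\qquad\norm f_2\lesssim R.
\]
We apply Lemma~\ref{lem:linear} with $k=3$, noting that $\norm{\nabla z}_2\le\norm{\nabla\dot u}_2$, and add the bounds on $q$. Since $t^3\norm{\nabla q}_2^2\lesssim t^3\norm{\nabla u}_2^2\norm{\dot u}_2^2\lesssim t^2\norm{\dot u}_2^2$, we arrive at
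\[
X\lesssim\sup_{t\le T}t^2\norm{\dot u}_2^2+\int_0^T\big(t^2\norm{\nabla\dot u}_2^2+t^3R^2\big)\dd t\lesssim1+X^{1/2},
\]
by \eqref{eq:level2} and \eqref{eq:R}. Thus $X\lesssim1$ uniformly in $T$, and so $A_3\lesssim1$.

\emph{Step 4: The remaining terms.} Now \eqref{eq:level2} and \eqref{eq:stokes} bound $\sup_tt\norm u_\infty^2$ and all terms of $A_2$ except those containing $\pt u$. For these, use $A_1\lesssim1$ and
\[
\norm{\pt u}_2\le\norm{\dot u}_2+\norm u_\infty\norm{\nabla u}_2,\qquad
\norm{\nabla\pt u}_2\lesssim\norm{\nabla\dot u}_2+\norm{\nabla u}_4^2+\norm u_\infty\norm{\nabla^2u}_2.
\]
Finally, (T1) and \eqref{eq:stokes} give $t^4\norm{\dot u}_4^4\lesssim t^2\norm{\nabla\dot u}_2^2$ and
\[
t\norm{\nabla u}_\infty^2\lesssim t\norm{\nabla u}_4\norm{\dot u}_4\lesssim t\norm{\nabla u}_2^{1/2}\norm{\dot u}_2\norm{\nabla\dot u}_2^{1/2}\lesssim\norm{\nabla u}_2^2+t\norm{\dot u}_2^2+t^2\norm{\nabla\dot u}_2^2.
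\]
This proves \eqref{eq:extra}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

One identity will yield both the energy equality and the relative energy inequality. Let $V=H^1\cap L^2_\sigma$.

\begin{lemma}\label{lem:test}
Let $(\varrho,v)$ be a weak solution with data $(\rho_0,v_0)$ as in \eqref{eq:data}. Then $\PP(\varrho v)$ agrees for almost every $t$ with a weakly continuous map $m\colon[0,\infty)\to L^2_\sigma$ such that $m(0)=\PP(\rho_0v_0)$. For $U\in H^1_\loc((0,\infty);V)$, the function
\[
G(t)=\int\Big(m\cdot U-\frac12\varrho|U|^2\Big)\dd x
\]
is locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{eq:G}
G'=\int\varrho\,(v-U)\cdot(\pt U+v\cdot\nabla U)\dd x-\int\nabla v:\nabla U\dd x.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density}, $\varrho v\otimes v$ and $\nabla v$ belong to $L^2((0,\infty)\times\R^2)$, and $\varrho v$ belongs to $L^4((0,\infty)\times\R^2)$. Put $Y=L^1\cap W^{1,4/3}$. By density of the test functions in $V$ and $Y$, the weak formulation says that $\PP(\varrho v)$ has a representative $m\in H^1_\loc([0,\infty);V')$ with the stated initial value, that $\varrho\in H^1_\loc([0,\infty);Y')$, and that
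\[
\langle m',\varphi\rangle=\int\big(\varrho v\cdot(v\cdot\nabla\varphi)-\nabla v:\nabla\varphi\big)\dd x,\qquad
\langle\varrho',\phi\rangle=\int\varrho v\cdot\nabla\phi\dd x
\]
for $\varphi\in V$ and $\phi\in Y$. Being bounded in $L^2$ and continuous in $V'$, the map $m$ is weakly continuous in $L^2$. Multiplication is continuous from $H^1\times H^1$ to $Y$, so $|U|^2\in H^1_\loc((0,\infty);Y)$. The product rule for the two dualities gives \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Construction of the solution.} Let $(\rho_n,u_n,P_n)$ be the solution given by (T4) for the data
\[
\rho_{0,n}=c_0+\eta_{1/n}*\big(\mathbf 1_{B_n}(\rho_0-c_0)\big),\qquad u_{0,n}=\eta_{1/n}*u_0,
\]
where $B_n$ is the ball of radius $n$ about the origin. We normalize $P_n$ to have mean zero on $B_1$. Then $c_0\le\rho_{0,n}\le C_0$ and $\norm{u_{0,n}}_2\le\norm{u_0}_2$, so Proposition~\ref{prop:apriori} holds uniformly in $n$. Moreover, $\rho_{0,n}\to\rho_0$ almost everywhere and $u_{0,n}\to u_0$ in $L^2$.

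On each slab $(\eps,1/\eps)\times\R^2$, the fields $u_n$ and $\dot u_n$ are bounded in $H^1$ as functions of $(t,x)$. For $\dot u_n$, use $\pt\dot u_n=\ddot u_n-u_n\cdot\nabla\dot u_n$ and \eqref{eq:extra}. By Rellich's theorem, both converge strongly in $L^2_\loc((0,\infty)\times\R^2)$ along a subsequence. The uniform bound on $\norm{u_n(t)}_2$ improves this to $u_n\to u$ in $L^2_\loc([0,\infty)\times\R^2)$. We may also assume that $\rho_n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$, that $\nabla u_n\rightharpoonup\nabla u$ in $L^2((0,\infty)\times\R^2)$, and that $P_n$, $\nabla P_n$ and $\nabla\dot u_n$ converge weakly in $L^2_\loc((0,\infty)\times\R^2)$.

Every nonlinear term in \eqref{eq:ins}, in $\rho_n\dot u_n$, and in the definitions of $\dot u_n$, $\ddot u_n$ and $\dot P_n$ is the product of a weakly and a strongly convergent factor. So all of them pass to the limit. Hence $(\rho,u)$ is a weak solution, and
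\begin{equation}\label{eq:strongform}
\rho\dot u=\Delta u-\nabla P\qquad\text{a.e.\ in }(0,\infty)\times\R^2.
\end{equation}
By lower semicontinuity, it satisfies all bounds of Proposition~\ref{prop:apriori}. Since $\rho_n|u_n|^2\rightharpoonup\rho|u|^2$ in $L^1_\loc$, the energy equality for $(\rho_n,u_n)$ also gives
\begin{equation}\label{eq:kinetic}
\int\rho(t)|u(t)|^2\dd x\le\int\rho_0|u_0|^2\dd x\qquad\text{for a.e.\ }t>0.
\end{equation}

\emph{Step 2: Continuity in time and energy equality.} The bounds on $A_0,A_1,A_2$ show that $u\in H^1_\loc((0,\infty);V)$, so $u$ is continuous in $L^2$ for $t>0$. By Lemma~\ref{lem:density}, $\rho$ is bounded and continuous in $L^2_\loc$ on $[0,\infty)$, hence weakly-$*$ continuous in $L^\infty$. It follows that \eqref{eq:kinetic} and the identity $m(t)=\PP(\rho u)(t)$ hold for every $t>0$, where $m$ is given by Lemma~\ref{lem:test} for $(\rho,u)$. Therefore
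\[
c_0\norm{u(t)-u_0}_2^2\le\int\rho_0|u_0|^2\dd x-2\int m(t)\cdot u_0\dd x+\int\rho(t)|u_0|^2\dd x\longrightarrow0\qquad\text{as }t\to0.
\]
Thus $u\in C([0,\infty);L^2)$. By dominated convergence, the same holds for $\sqrt\rho\,u$ and $\rho u$, which proves (ii).

For $(\varrho,v)=(\rho,u)$ and $U=u$, formula \eqref{eq:G} reads $\ddt\frac12\int\rho|u|^2\dd x=-\norm{\nabla u}_2^2$. Together with the continuity at $t=0$, this proves (iii). In particular, $(\rho,u)$ is a Leray--Hopf solution, and (i) follows from Step~1.

\emph{Step 3: Relative energy.} Let $(\varrho,v)$ be as in (iv), and use the notation \eqref{eq:defE}, with $w_0=v_0-u_0$. Apply Lemma~\ref{lem:test} to $(\varrho,v)$ with $U=u$. We have $\pt u+v\cdot\nabla u=\dot u+w\cdot\nabla u$, and \eqref{eq:strongform} gives $\int\rho\dot u\cdot w\dd x=-\int\nabla u:\nabla w\dd x$. Hence
\[
G'=J-\int\nabla u:\nabla(v+w)\dd x,\qquad
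J=\int\big(\delta\rho\,\dot u\cdot w+\varrho\,(w\cdot\nabla u)\cdot w\big)\dd x.
\]
By Step~2 and Lemmas~\ref{lem:density} and~\ref{lem:test}, $G(s)\to\int\rho_0(v_0\cdot u_0-\frac12|u_0|^2)\dd x$ as $s\to0$. For almost every $t$ we have
\[
\frac12\int\varrho|w|^2\dd x=\frac12\int\varrho|v|^2\dd x-G(t),\qquad
|\nabla w|^2=|\nabla v|^2-\nabla u:\nabla(v+w).
\]
Integrate $G'$ over $(s,t)$, subtract the result from the energy inequality for $(\varrho,v)$, and let $s\to0$. We obtain, for almost every $t$,
\begin{equation}\label{eq:relative}
\frac12\int\varrho(t)|w(t)|^2\dd x+\int_0^t\norm{\nabla w}_2^2\dd s\le\frac12\int\rho_0|w_0|^2\dd x+\int_0^t|J|\dd s.
\end{equation}

\emph{Step 4: Stability and uniqueness.} For $T\in(0,\infty]$, put
\[
W(T)=\esssup_{t<T}\norm w_2^2+\int_0^T\norm{\nabla w}_2^2\dd t,
\]
which is finite by Lemma~\ref{lem:density}. By (T1), Proposition~\ref{prop:density} and \eqref{eq:extra},
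\begin{equation}\label{eq:L4}
\norm w_{L^4((0,T)\times\R^2)}+\norm{E/t}_{L^4((0,T)\times\R^2)}\lesssim W(T)^{1/2}.
\end{equation}
For almost every $t$, the product $\dot u\cdot w$ belongs to $L^1\cap W^{1,4/3}$. So we may integrate by parts in $\int(\dive E)\,\dot u\cdot w\dd x$, and we get
\[
|J|\le\norm{E/t}_4\big(\norm{t\nabla\dot u}_2\norm w_4+\norm{t\dot u}_4\norm{\nabla w}_2\big)+C_0\norm{\nabla u}_2\norm w_4^2.
\]
The function $g=\norm{\nabla u}_2^2+\norm{t\nabla\dot u}_2^2+\norm{t\dot u}_4^4$ satisfies $\int_0^\infty g\dd t\lesssim1$. Given $\eps\in(0,1)$, choose times $0=T_0<T_1<\dots<T_N=\infty$ with $\int_{T_{j-1}}^{T_j}g\dd t\le\eps$ and $N\lesssim1/\eps$. H\"older's inequality in time and \eqref{eq:L4} give
\[
\int_{T_{j-1}}^{T_j}|J|\dd t\lesssim\eps^{1/4}W(T_j).
\]
Inserting this into \eqref{eq:relative}, we find a constant $M\ge1$, depending only on $c_0,C_0,\norm{u_0}_2$, such that
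\[
W(T_k)\le M\norm{w_0}_2^2+M\eps^{1/4}\sum_{j=1}^kW(T_j),\qquad k=1,\dots,N.
\]
Take $\eps=(2M)^{-4}$ and absorb the term $j=k$. By induction, $W(T_k)\le2^kM\norm{w_0}_2^2$. For $k=N$ this is the estimate in (iv), with an essential supremum in time.

If $v_0=u_0$, then $w=0$. Proposition~\ref{prop:density} gives $E=0$, and so $\varrho=\rho$. This proves uniqueness. Applied to the data $(\rho_0,v_0)$, uniqueness shows that $v$ also belongs to $C([0,\infty);L^2)$. The essential supremum is therefore a supremum, and (iv) follows.
\end{proof}

\end{document}
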